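\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmagain}{Theorem 1}
\newtheorem*{coragain}{Corollary 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lip}{\mathrm{Lip}_0}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip\noindent}

\title{A short proof of the Dunford--Pettis property for $\FF(\rr^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
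We give a short proof of Mason's theorem that the Lipschitz-free space $\FF(\rr^d)$ has the Dunford--Pettis property for every $d$. The original proof rests on an inductive construction of Bourgain. We replace that construction by one application of the Baire category theorem and one explicit perturbation. The argument works directly on $\rr^d$ and uses only textbook analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $M$ be a metric space with a basepoint $0$. The real Lipschitz functions on $M$ that vanish at $0$, normed by their best Lipschitz constant, form a Banach space $\lip(M)$. The closed linear span of the point evaluations in $\lip(M)^*$ is the \emph{Lipschitz-free space} $\FF(M)$, and its dual is $\lip(M)$.

The purpose of this paper is to give a simpler proof of the following recent theorem.

\begin{theorem}[Mason \cite{Mason}]\label{main}
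The space $\FF(\rr^d)$ has the Dunford--Pettis property for every $d\geq 1$.
\end{theorem}

As Mason observed, the conclusion passes to subsets.

\begin{corollary}[Mason \cite{Mason}]\label{subsets}
The Lipschitz-free space over any nonempty subset of $\rr^d$ has the Dunford--Pettis property.
\end{corollary}

He also deduced from Theorem \ref{main} that, for $1<p<\infty$, the space $\FF(\ell_p)$ is isomorphic neither to $\FF(\rr^d)$ nor to the $\ell_1$-sum of the spaces $\FF(\ell_p^n)$. We refer to \cite[Corollaries 3 and 4]{Mason} for these applications.

\subsection{Background and motivation}

For $d=1$ the theorem is classical, because $\FF(\rr)$ is isometric to $L^1(\rr)$. For $d\geq 2$, Naor and Schechtman \cite{NS} showed that $\FF(\rr^d)$ does not embed into $L^1$. Kania and K\k{a}kol \cite{KK} have since shown that it does not even embed into a strongly weakly compactly generated space.

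The only earlier proof of Theorem \ref{main} that we know of is Mason's. It passes to a cube by a theorem of Kaufmann \cite{Kaufmann}, represents the free space as a quotient of a space of integrable vector fields \cite{CKK}, and invokes Toland's description of weak convergence in $L^\infty$ \cite{Toland}. Its main part adapts a construction of Bourgain \cite[Proposition 2]{Bourgain}. Indices, mollification parameters, cut-off functions and nested infinite sets are chosen by a simultaneous induction. This produces an operator from $c_0$ into $\lip(\rr^d)$, and a gliding hump argument then gives a contradiction.

The proof below needs none of these three results, and it has no induction and no gliding hump. It does keep two ideas from the earlier work. From Bourgain comes the idea of damping a new function wherever an earlier one has a large gradient. From Mason comes the use of mollification together with the fact that taking absolute values preserves weakly null sequences. Our use of category is modelled on Saks's proof of the Vitali--Hahn--Saks theorem \cite{Saks} and on the well-known category proof of Schur's theorem \cite[Section V.5]{Conway}. The new point is the choice of the set to which Baire's theorem is applied. This choice allows a single damping factor, given by a formula, to do all the work.

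\subsection{Structure and overview}

Section 2 recalls the standard facts that we need, Section 3 contains the proofs, and Section 4 records two questions.

Here is the idea. Let $(\mu_n)$ and $(f_n)$ be weakly null in $\FF(\rr^d)$ and $\lip(\rr^d)$ respectively. We attach a finite measure $m$ to a subsequence of $(\mu_n)$, and replace $f_n$ by a smooth function $g_n$ with $\nabla g_n\to0$ in $L^1(m)$. Now consider the test functions in the open unit ball whose gradient is small in $L^1(m)$. By Baire's theorem, one of them, $g$, has a relative weak$^*$ neighbourhood on which the $\mu_n$ are eventually uniformly small. We split
\[
g_n=(1-|\nabla g|^2)\,g_n+|\nabla g|^2\,g_n .
\]
For large $n$, the first term can be added to $g$ without leaving that neighbourhood, so $\mu_n$ is small on it. The second term is handled by the smallness of $\int|\nabla g|^2\,dm$.

\section{Some results from the literature}

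\noindent\textbf{Notation:} Scalars are real, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_\infty$ is the supremum norm, and $\|f\|$ is the Lipschitz constant of a function $f$. Integrals are over $\rr^d$. We put
\[
\DD=\{g\in C_c^\infty(\rr^d):g(0)=0\}\subset\lip(\rr^d),
\]
and note that $\|g\|=\|\nabla g\|_\infty$ for $g\in\DD$. Since the point evaluations span a dense subspace of $\FF(\rr^d)$, a bounded sequence in $\lip(\rr^d)$ converges weak$^*$ if and only if it converges pointwise. By equicontinuity, the convergence is then uniform on compact sets.

\begin{definition}
A Banach space $X$ has the \emph{Dunford--Pettis property} if $\langle x_n,f_n\rangle\to0$ whenever $x_n\to0$ weakly in $X$ and $f_n\to0$ weakly in $X^*$.
\end{definition}

We use the Riesz representation theorem \cite[Theorem 1.54]{AFP} in the following form, where $m$ is the variation of the representing vector measure.

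\begin{proposition}\label{riesz}
For every bounded linear functional $\Lambda$ on $(C_0(\rr^d;\rr^d),\|\cdot\|_\infty)$ there is a positive Borel measure $m$ on $\rr^d$, of mass $\|\Lambda\|$, such that $|\Lambda(v)|\leq\int|v|\,dm$ for all $v\in C_0(\rr^d;\rr^d)$.
\end{proposition}

The next two lemmas are classical, and we include their proofs. We write $C_b(\Omega)$ for the space of bounded continuous functions on $\Omega$ with the supremum norm.

\begin{lemma}\label{modulus}
Let $\Omega$ be a metrisable space. If $w_n\to0$ weakly in $C_b(\Omega)$, then $|w_n|\to0$ weakly in $C_b(\Omega)$.
\end{lemma}

\begin{proof}
Identify $C_b(\Omega)$ with $C(\beta\Omega)$, where $\beta\Omega$ is the Stone--\v{C}ech compactification. By the Riesz theorem and dominated convergence, a sequence in $C(\beta\Omega)$ is weakly null exactly when it is bounded and tends to $0$ pointwise. Both conditions pass to absolute values.
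\end{proof}

\begin{lemma}\label{baire}
Let $(x_n)$ be weakly null in a Banach space $X$, let $A\subset X^*$ be nonempty and bounded, and let $\varepsilon>0$. Then there are $N\in\nn$ and a weak$^*$ open set $V$ that meets $A$ such that
\[
|\langle x_n,h\rangle|\leq\varepsilon\qquad\text{for all }h\in A\cap V\text{ and }n\geq N.
\]
\end{lemma}

\begin{proof}
The weak$^*$ closure $K$ of $A$ is weak$^*$ compact. It is the union of the weak$^*$ closed sets
\[
K_N=\{h\in K:|\langle x_n,h\rangle|\leq\varepsilon\text{ for all }n\geq N\},\qquad N\in\nn.
\]
By Baire's theorem, $\emptyset\neq K\cap V\subset K_N$ for some $N$ and some weak$^*$ open $V$. As $A$ is dense in $K$, it meets $V$.
\end{proof}

The last result is needed only for Corollary \ref{subsets}. It is a consequence of the extension theorem of Lee and Naor \cite{LeeNaor}; see \cite[Proposition 1.8]{CCD}.

\begin{proposition}\label{complemented}
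If $M\subset\rr^d$ is nonempty, then $\FF(M)$ is isomorphic to a complemented subspace of $\FF(\rr^d)$.
\end{proposition}

\section{Proofs of the main results}

\begin{thmagain}
The space $\FF(\rr^d)$ has the Dunford--Pettis property for every $d\geq 1$.
\end{thmagain}

\begin{proof}
We first fix smoothing operators. Take $\phi,\chi\in C_c^\infty(\rr^d)$, where $\phi$ is a probability density supported in the unit ball, $0\leq\chi\leq1$ and $\chi(0)=1$. For $j\in\nn$, define a linear map $S_j:\lip(\rr^d)\to\DD$ by
\[
S_jf(x)=\chi(x/j)\int\bigl(f(x-y/j)-f(-y/j)\bigr)\phi(y)\,dy.
\]
As a function of $x$, the integral is smooth and $\|f\|$-Lipschitz, is at most $\|f\|\,|x|$ in modulus, and differs from $f(x)$ by at most $2\|f\|/j$. Hence, with $C=1+\sup_x|x|\,|\nabla\chi(x)|$,
\begin{equation}\label{S}
\|S_jf\|\leq C\|f\|,\qquad |S_jf|\leq|f|+2\|f\|/j,\qquad S_jf\to f\text{ weak}^*\text{ as }j\to\infty.
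\end{equation}

Suppose that the theorem is false. After rescaling and passing to a subsequence, we have $\varepsilon>0$ and weakly null sequences $(\mu_n)$ in $\FF(\rr^d)$ and $(f_n)$ in $\lip(\rr^d)$ such that
\[
\|\mu_n\|\leq1,\qquad\|f_n\|\leq\frac1{2C},\qquad|\langle\mu_n,f_n\rangle|>3\varepsilon\qquad\text{for all }n.
\]

\step{A limit measure}%
The gradient embeds $\DD$ isometrically into $C_0(\rr^d;\rr^d)$. So the Hahn--Banach theorem and Proposition \ref{riesz} give positive measures $m_n$ of mass at most $1$ with
\begin{equation}\label{dom}
|\langle\mu_n,h\rangle|\leq\int|\nabla h|\,dm_n\qquad\text{for all }h\in\DD.
\end{equation}
Passing to a further subsequence, we may assume that $(m_n)$ converges weak$^*$ in $C_0(\rr^d)^*$ to a positive measure $m$ of mass at most $1$.

\step{Smoothing}%
We claim that
\[
a_n:=\liminf_{j\to\infty}\int|\nabla S_jf_n|\,dm\longrightarrow0\qquad\text{as }n\to\infty.
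\]
For $1\leq i\leq d$, the formula $T_if(j,x)=\partial_iS_jf(x)$ defines a bounded linear operator from $\lip(\rr^d)$ to $C_b(\nn\times\rr^d)$, by \eqref{S}. Thus $(T_if_n)_n$ is weakly null, and so is $(|T_if_n|)_n$ by Lemma \ref{modulus}. If $\mathcal U$ is a free ultrafilter on $\nn$, then $L(w)=\lim_{j\to\mathcal U}\int w(j,x)\,dm(x)$ is a bounded linear functional on $C_b(\nn\times\rr^d)$. Therefore $a_n\leq\sum_{i=1}^dL(|T_if_n|)\to0$, as claimed.

Fix $n$. We have $|\langle\mu_n,S_jf_n\rangle|>3\varepsilon$ for all large $j$, by \eqref{S}, and $\int|\nabla S_jf_n|\,dm<a_n+1/n$ for infinitely many $j$. Choose $j_n\geq n$ with both properties, and put $g_n=S_{j_n}f_n\in\DD$. Since $f_n\to0$ pointwise, \eqref{S} and the claim give
\begin{equation}\label{gn}
\|g_n\|\leq\tfrac12,\qquad g_n\to0\text{ pointwise},\qquad\int|\nabla g_n|\,dm\to0,\qquad|\langle\mu_n,g_n\rangle|>3\varepsilon.
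\end{equation}

\step{The category argument}%
Apply Lemma \ref{baire} to $(\mu_n)$, $\varepsilon$ and the set
\[
A=\Bigl\{h\in\DD:\ \|h\|<1,\ \int|\nabla h|\,dm<\varepsilon\Bigr\},
\]
which contains $0$. Let $N$ and $V$ be as in that lemma, fix $g\in A\cap V$, and put
\[
u=|\nabla g|^2,\qquad h_n=g+(1-u)g_n,\qquad\eta_n=\|g_n\nabla u\|_\infty .
\]
Then $u\in C_c^\infty(\rr^d)$, $0\leq u\leq|\nabla g|<1$ and $h_n\in\DD$. Also $\eta_n\to0$, because $g_n\to0$ uniformly on the support of $u$.

We show that $h_n\in A\cap V$ for all large $n$. By the product rule,
\[
|\nabla h_n|\leq|\nabla g|+(1-|\nabla g|^2)\,|\nabla g_n|+\eta_n .
\]
Using \eqref{gn} and the identity $t+\frac12(1-t^2)=1-\frac12(1-t)^2$, we deduce that
\[
\|h_n\|\leq1-\tfrac12(1-\|g\|)^2+\eta_n,\qquad
\int|\nabla h_n|\,dm\leq\int|\nabla g|\,dm+\int|\nabla g_n|\,dm+\eta_n .
\]
Since $g\in A$, the right-hand sides are eventually less than $1$ and $\varepsilon$ respectively, so $h_n\in A$ for large $n$. Moreover, $(h_n)$ is bounded and tends to $g$ pointwise, hence weak$^*$, so $h_n\in V$ for large $n$. By the choice of $N$ and $V$, it follows that for large $n$,
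\begin{equation}\label{first}
|\langle\mu_n,(1-u)g_n\rangle|\leq|\langle\mu_n,h_n\rangle|+|\langle\mu_n,g\rangle|\leq2\varepsilon .
\end{equation}

On the other hand, $ug_n\in\DD$ and $|\nabla(ug_n)|\leq\frac12u+\eta_n$. So \eqref{dom} gives
\begin{equation}\label{second}
|\langle\mu_n,ug_n\rangle|\leq\frac12\int u\,dm_n+\eta_n\longrightarrow\frac12\int u\,dm\leq\frac12\int|\nabla g|\,dm<\varepsilon .
\end{equation}
Adding \eqref{first} and \eqref{second}, we find that $|\langle\mu_n,g_n\rangle|<3\varepsilon$ for large $n$. This contradicts \eqref{gn}.
\end{proof}

\begin{coragain}
The Lipschitz-free space over any nonempty subset of $\rr^d$ has the Dunford--Pettis property.
\end{coragain}

\begin{proof}
By Proposition \ref{complemented}, it is enough to treat the range $Y$ of a bounded projection $P$ on $\FF(\rr^d)$. Let $(y_n)$ and $(f_n)$ be weakly null in $Y$ and $Y^*$ respectively. Then $(f_n\circ P)$ is weakly null in $\FF(\rr^d)^*$, so $\langle y_n,f_n\rangle=\langle y_n,f_n\circ P\rangle\to0$ by Theorem \ref{main}.
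\end{proof}

\section{Open problems}

The Dunford--Pettis property of a dual space implies that of its predual, so a positive answer to the next question would strengthen Theorem \ref{main}. We do not know the answer. Our proof does not apply, because both the smoothing step and the category step use the weak$^*$ continuity of the functionals $\mu_n$.

\begin{problem}
Does $\lip(\rr^d)$ have the Dunford--Pettis property when $d\geq2$?
\end{problem}

Our argument also depends on the dimension being finite, for instance where $|\nabla S_jf_n|$ is bounded by the sum of the moduli of $d$ partial derivatives. It therefore leaves the following question of Mason untouched.

\begin{problem}[{\cite[Problem 4]{Mason}}]
Decide whether Theorem \ref{main} remains true with $\ell_1$ in place of $\rr^d$.
\end{problem}

\end{document}
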